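\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title[The Frisch--Parisi model and the equations of motion]{The Frisch--Parisi model and the equations of motion: refined similarity, dissipative exponent and viscous cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three dynamical postulates of the multifractal model of turbulence are derived from the Euler and Navier--Stokes equations. First, Kolmogorov's refined similarity relation $\ep_\ell\approx(\delta_\ell u)^3/\ell$ holds in every Onsager-critical dissipative flow, uniformly in the inertial range, when the dissipation is averaged over a turnover time and points are sampled according to the dissipation. Second, the dissipation of a continuous Euler flow with $\zeta(3)=1$ is carried by the singularities of exponent $\zeta'(3)$. Anomalous scaling therefore forces it onto a set of lower Hausdorff dimension. Third, the small scales of every Leray solution with smooth data are controlled by the increments whose local Reynolds number exceeds a constant. This gives a two-sided formula for the gradient moments, the laws of Frisch--Vergassola and Nelkin as upper bounds, an exact criterion for equality in Nelkin's law, and the sharp lower end of the range of the four-fifths law.
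\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multifractal analysis began as a theory of turbulence. The $p$-th moment of the velocity increments $\delta_\ell u$ over a distance $\ell$ is observed to behave like $\ell^{\zeta(p)}$, where $\zeta$ is concave and not linear, and $\zeta(3)$ is close to $1$. Frisch and Parisi \cite{FP} explained this by supposing that, at infinite Reynolds number, the velocity has local exponent $H$ on a set of spatial dimension
\begin{equation}\label{sigma}
\sigma(H)=3+\inf_{p}\,\big(pH-\zeta(p)\big).
\end{equation}
Jaffard \cite{Ja} turned this picture into an inverse problem for function spaces, and Barral and Seuret \cite{BS} solved it. They showed that each admissible concave function is the singularity spectrum of the typical elements of some Baire space, and that these elements obey a multifractal formalism.

No equation of motion enters these results. The question behind the model thus remains: \emph{which of its assertions are imposed by the equations of fluid mechanics?} Three of them link the increments to the dynamics.

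\begin{enumerate}
\item[(A)] \emph{Refined similarity} (Kolmogorov \cite{K62}). The dissipation averaged over an eddy of size $\ell$ is comparable to $(\delta_\ell u)^3/\ell$.
\item[(B)] \emph{The dissipative exponent} (\cite{FP,MS}). Energy is dissipated on the singularities of exponent $h=\zeta'(3)$, which have spatial dimension $\sigma(h)=2+3h$.
\item[(C)] \emph{The viscous cut-off} (Paladin and Vulpiani \cite{PV}). At viscosity $\nu>0$, the flow is smooth below the scale at which the local Reynolds number $\ell|\delta_\ell u|/\nu$ is of order one. Nelkin \cite{Ne} deduced from this the growth of the gradient moments as $\nu\to0$. Frisch and Vergassola \cite{FV} deduced the energy spectrum beyond the inertial range.
\end{enumerate}

Here is what is known to us. Concerning (A), Eyink \cite{Ey} bounded the moments of the energy flux across a scale by those of the increments. For the dissipation itself, the evidence is experimental and numerical, see for instance \cite{BBCLT,YYZM}. Concerning (B), Isett \cite{Is}, De Rosa and Isett \cite{DI}, and De Rosa, Drivas, Inversi and Isett \cite{DDII} proved that lower dimensional dissipation forces $\zeta(p)<p/3$ for $p>3$. These works bound the dimension of the dissipation from below. They do not identify the exponent at dissipative points, nor give the converse implication. Fractal dissipation has been established in a dyadic model \cite{BM}. Concerning (C), Dubrulle and Gibbon \cite{DG} and Gibbon and Vincenzi \cite{GV} compared the Paladin--Vulpiani ansatz with the a priori bounds on Leray solutions, taking the ansatz as an input.

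In this paper, forms of (A), (B) and (C) are proved. The one closest to the question of Frisch and Parisi reads as follows; the terms are defined in Section~\ref{sec-statements}.

\begin{theorem}\label{th-intro}
Let $u$ be a continuous dissipative solution of the unforced Euler equations, with dissipation measure $D\neq0$. Suppose that $\zeta(3)=1$ and that $h=\zeta'(3)$ exists. Then $u$ has local exponent $h$ at $D$-almost every point. The set $E(h)$ of all space-time points with this exponent satisfies
\[
\frac{5+9h}{2}\le\dim E(h)\le 3+3h=1+\sigma(h).
\]
Moreover, $D$ is carried by a set of dimension less than $4$ if and only if $h\neq1/3$.
\end{theorem}

The lower bound comes from \cite{DDII}, once it is known that $E(h)$ carries $D$.

Our proofs have a common mechanism. We write a balance law at a single scale and compose it with a nonlinear truncation. Transport by the large scales then disappears by incompressibility, and the truncation isolates the eddies of a given amplitude. Applied to the energy of an eddy, this gives (A) and (B) (Theorems~\ref{th-K62} and~\ref{th-exponent}). Applied to a frequency block of the velocity, it gives (C) (Theorems~\ref{th-cutoff} and~\ref{th-PV}), with no scaling hypothesis. The predictions based on (C) are treated in Theorems~\ref{th-Nelkin} and~\ref{th-45}.

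All these results are a priori statements. We do not construct flows with anomalous dissipation, we do not compute $\zeta$, and we do not prove the equality $\dim E(h)=1+\sigma(h)$ when $h<1/3$.

\section{Statements of the main results}\label{sec-statements}

\subsection{Notations and definitions}

Let $\T^3=\R^3/\Z^3$, $T\ge1$ and $0\le\nu\le1$. We consider weak solutions of
\begin{equation}\label{NS}
\partial_tu+\dv(u\otimes u)+\nabla P=\nu\Delta u+f,\qquad \dv u=0\qquad\text{on }(0,T)\times\T^3,
\end{equation}
where $f$ is divergence free, $f$ and $\nabla f$ are bounded, and $P=(-\Delta)^{-1}\dv\dv(u\otimes u)$. Functions and measures on $\T^3$ are identified with periodic ones on $\R^3$. We write
\[
\av g=\frac1T\int_0^T\!\!\int_{\T^3}g\,dx\,dt,\qquad\|g\|_p=\av{|g|^p}^{1/p},\qquad\delta_yg(t,x)=g(t,x+y)-g(t,x).
\]
The Hausdorff dimension in space-time is denoted by $\dim$.

\begin{definition}
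For $p\ge1$, the structure function of $u$ is
\[
S_p(\ell)=\frac1{|B(0,\ell)|}\int_{B(0,\ell)}\av{|\delta_yu|^p}\,dy .
\]
The scaling function of a family of solutions, possibly reduced to one element, is
\[
\zeta(p)=\liminf_{\ell\to0}\frac{\log\sup S_p(\ell)}{\log\ell},
\]
the supremum being taken over the family. The function $\sigma$ is given by \eqref{sigma}, with $p\ge1$.
\end{definition}

If $|y|\le\ell$, write $\delta_yu(x)=\delta_{y'}u(x)+\delta_{y-y'}u(x+y')$ and average over $y'\in B(y/2,\ell/2)$. Cutting longer increments into pieces, one gets
\begin{equation}\label{doubling}
\|\delta_yu\|_p\le C(1+|y|/\ell)\,S_p(\ell)^{1/p}\qquad(y\in\R^3).
\end{equation}

Whenever $\zeta$ is mentioned, it is assumed to be finite on $[1,\infty)$. This holds if the solutions are uniformly bounded and not all constant in space. By H\"older's inequality and \eqref{doubling}, $\zeta$ is then concave, $\zeta(p)/p$ is non-increasing and $0\le\zeta(p)\le p$. Hence $\zeta$ is non-decreasing. We shall often use the following consequence of the definition of one-sided derivatives. If $H>\zeta'(p^-)$ (resp. $H<\zeta'(p^+)$), there are $q<p$ (resp. $q>p$), arbitrarily close to $p$, and $z<\zeta(q)$, such that
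\begin{equation}\label{tangent}
z+(p-q)H>\zeta(p).
\end{equation}

Fix a smooth radial function $\chi$, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. For $j\in\Z$, let $U_j$ be the image of $u$ by the Fourier multiplier $1-\chi(2^{-j}\xi)$, $\xi\in\Z^3$. It is the part of $u$ at scales below $2^{-j}$. Let $\Delta_k$ be the multiplier $\chi(2^{-k-1}\xi)-\chi(2^{-k}\xi)$, so that $\Delta_ku=U_k-U_{k+1}$. Recall that for $0<s<1$,
\begin{equation}\label{LP}
\sup_y|y|^{-s}\|\delta_yg\|_p\le C\sup_{k\ge-1}2^{ks}\|\Delta_kg\|_p .
\end{equation}

\subsection{Kolmogorov's refined similarity}

\begin{definition}[after \cite{DR}]
A weak solution $u\in C([0,T];L^2)\cap L^3((0,T)\times\T^3)$ of \eqref{NS} is dissipative when the distribution
\[
D=f\cdot u-(\partial_t-\nu\Delta)\tfrac12|u|^2-\dv\big((\tfrac12|u|^2+P)u\big)
\]
is non-negative. Then $D$ is a finite measure, whose mass is denoted by $T\bar\ep$.
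\end{definition}

Smooth solutions are dissipative, with $D=\nu|\nabla u|^2$.

Let $\varphi$ be the probability density on $\R^3$ proportional to $(1+|y|^2)^{-4}$, and $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$. Convolving in space, set $\bar u_\ell=\varphi_\ell*u$ and $D_\ell=\varphi_\ell*D$. The size of the increments at scale $\ell$ around $x$ is measured by
\[
v_\ell(t,x)=\Big(\int_{\R^3}\varphi_\ell(y)\,|u(t,x+y)-\bar u_\ell(t,x)|^2\,dy\Big)^{1/2}.
\]
Let $X_t$ be the flow of $\bar u_\ell$. It preserves volume. For $\alpha\in\T^3$, the dissipation inside the eddy which follows $X_t(\alpha)$ is the measure $D_\ell^\alpha$ on $\R$, carried by $(0,T)$, defined by
\[
D^\alpha_\ell(J)=\int_{(J\cap(0,T))\times\R^3}\varphi_\ell(X_t(\alpha)-y)\,dD(t,y).
\]

\begin{definition}
Let $x=X_t(\alpha)$. The turnover time at $(t,x)$ is $\tau=\ell/v_\ell(t,x)$, and the local dissipation rate is
\[
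\ep_\ell(t,x)=\frac{D_\ell^\alpha([t-\tau,t+\tau])}{2\tau},
\]
with $\ep_\ell=0$ where $v_\ell=0$.
\end{definition}

\begin{theorem}[Refined similarity]\label{th-K62}
Let $u$ be a dissipative solution with $\nu\in[0,1]$. Suppose that $\bar\ep\le A$, $|\nabla f|\le A$, and $S_3(r)\le Ar$ for all $r\le1$. For $\ell\le1\le\Lambda$, let $\mathcal B$ be the set of points $(t,x)$ with $t\ge\sqrt\ell$ at which the relation
\[
\frac1\Lambda\,\frac{v_\ell^3}{\ell}<\ep_\ell<\Lambda\,\frac{v_\ell^3}{\ell}
\]
fails. Then, with $\kappa=1/200$ and a constant $C$ depending only on $A$,
\[
\frac{D_\ell(\mathcal B)}T\le C\Big(\Lambda^{-\kappa}+\ell^{\kappa}+\frac{\nu S_2(\ell)}{\ell^2}\Big).
\]
\end{theorem}

The last term is the rate at which viscosity acts directly on the scale $\ell$. It vanishes for the Euler equations, and Theorem~\ref{th-45} gives the range in which it is small when $\nu>0$. So, when $\bar\ep$ is bounded below, Kolmogorov's variable $v_\ell/(\ell\ep_\ell)^{1/3}$ is asymptotically tight in $(0,\infty)$ under the probability $D_\ell/(T\bar\ep)$, throughout the inertial range. This holds however intermittent $v_\ell$ and $\ep_\ell$ may be separately.

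\begin{remark}
Kolmogorov averaged in space only, and he also postulated that his variable has a universal law. We make no claim about this stronger form. Sampling according to the dissipation discards the rough regions in which no cascade takes place. Such regions cannot be excluded: for every continuous $\theta$, the field $(0,0,\theta(x_1,x_2))$ is a steady Euler flow with $D=0$.
\end{remark}

\subsection{The singularities which carry the dissipation. Proof of Theorem~\ref{th-intro}}

\begin{definition}
The lower and upper local exponents $\underline h(t,x)$ and $\overline h(t,x)$ are the lower and upper limits of $\log v_\ell(t,x)/\log\ell$ as $\ell\to0$. We set $E(H)=\{\underline h=\overline h=H\}$.
\end{definition}

When it is less than $1$, $\underline h(t,x)$ is the pointwise exponent of $u(t,\cdot)$ at $x$ in the $L^2$ sense of Calder\'on and Zygmund. It is then an upper bound for the pointwise H\"older exponent.

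\begin{theorem}[The dissipative exponent]\label{th-exponent}
Let $\nu=0$ and $f=0$. Let $u\in C([0,T]\times\T^3)$ be a dissipative solution with $D\ne0$ and $\zeta(3)=1$. Set $h_\pm=\zeta'(3^\pm)$, so that $0\le h_+\le h_-\le1/3$.
\begin{enumerate}
\item At $D$-almost every point, $h_+\le\underline h\le\overline h\le h_-$.
\item For all $H\ge0$, $\dim\{\underline h\le H\}\le3+3H$. Hence $D$ is carried by a set of dimension at most $3+3h_-\le6-3\zeta(2)$.
\item If $h_+=h_-=h$, then for every $\delta>0$ and all small $\ell$,
\[
\ell^{3-\sigma(h)+4\delta}\le\big\langle\one_{\{\ell^{h+\delta}\le v_\ell\le\ell^{h-\delta}\}}\big\rangle\le\ell^{3-\sigma(h)-4\delta}.
\]
\item For all $m>1$ and $t_*>0$, one has $\av{\one_{\{t>t_*\}}\ep_\ell^m}\le\ell^{\zeta(3m)-m-o(1)}$ as $\ell\to0$.
\end{enumerate}
\end{theorem}

Item (1) is the analogue for fluids of Ngai's theorem \cite{Ng} on the local dimension of a measure. Here $\zeta$ describes the velocity, and only the equations tie it to the measure $D$. Item (3) is the statistical form of \eqref{sigma} at $h$. Item (4) is the Kolmogorov--Obukhov relation between exponents, as an inequality. By (2), the commonly reported value $\zeta(2)\approx0.7$ would confine the dissipation to a space-time set of dimension at most $3.9$. The spatial dimension measured in \cite{MS} is about $2.87$.

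\begin{proof}[Proof of Theorem~\ref{th-intro}]
By Theorem~\ref{th-exponent}, $E(h)$ carries $D$ and $\dim E(h)\le3+3h$. We now use \cite[Theorem 1.1]{DDII}: if $u\in L^p_tB^s_{p,\infty}$ with $p\ge3$ and $0<s<1$, then $D$ is absolutely continuous with respect to $\mathcal H^\gamma$ whenever
\[
\frac{2s}{1-s}>1-\frac{p-3}{p}(4-\gamma).
\]
This applies to all $0<s<\zeta(p)/p$. For $s=\zeta(p)/p$ and $p\downarrow3$, the left-hand side is $1-\frac12(1-3h)(p-3)+o(p-3)$. So every $\gamma<(5+9h)/2$ is allowed, and every set of positive $D$-measure has dimension at least $(5+9h)/2$. This number is $4$ if $h=1/3$, whereas $3+3h<4$ if $h<1/3$.
\end{proof}

\subsection{The viscous cut-off}

In this subsection and the next one, $\nu\in(0,1]$ and $u$ is any Leray--Hopf solution of \eqref{NS} whose data satisfy
\begin{equation}\label{data}
\|u(0)\|_{C^k}+\sup_t\|f(t)\|_{C^k}\le A_k\qquad(k\ge0).
\end{equation}
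The solution may have singularities. Constants may depend on the $A_k$, but never on $\nu$, $T$ or $u$.

\begin{definition}
Choose $(t,x,y)$ uniformly in $(0,T)\times\T^3\times B(0,\ell)$, and denote probability and expectation by $\PP$ and $\EE$. The local Reynolds number is the random variable $\Rey_\ell=\ell|\delta_yu(t,x)|/\nu$. For $c>0$, the turbulent part of $S_p(\ell)$ is
\[
S_p^c(\ell)=\EE\big[\,|\delta_yu|^p\,\one_{\{\Rey_\ell>c\}}\big].
\]
\end{definition}

The next result says that the increments with small Reynolds number may be discarded.

\begin{theorem}[Viscous cut-off]\label{th-cutoff}
Let $1<p\le q<\infty$ with $q\ge2$, and let $N\ge1$. There are $c=c(p,q,N)>0$ and $C$ such that for all $j\ge0$,
\begin{equation}\label{cutoff}
\av{|U_j|^p}\le C(\nu2^j)^{p-q}\Big(2^{-Nj}+\sum_{i=0}^j2^{-N(j-i)}S_q^c(2^{-i})\Big).
\end{equation}
In particular, the following reverse H\"older inequality holds:
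\begin{equation}\label{reverse}
\av{|U_j|^p}\le C(\nu2^j)^{p-q}\big(2^{-Nj}+S_q(2^{-j})\big).
\end{equation}
\end{theorem}

In the Paladin--Vulpiani picture, an eddy of size $\ell$ and unit Reynolds number has a gradient of size $\nu/\ell^2$, and the gradient moments are found by counting such eddies. This recipe is correct up to constants.

\begin{theorem}[Gradient moments]\label{th-PV}
For every real $n>2$ and every small enough $c>0$, there is $C$ such that
\[
\frac1C\big(1+\av{|\nabla u|^n}\big)\le1+\int_0^\infty\Big(\frac\nu{\ell^2}\Big)^n\,\PP(\Rey_\ell>c)\,\frac{d\ell}\ell\le C\big(1+\av{|\nabla u|^n}\big).
\]
\end{theorem}

\begin{remark}
The right-hand inequality does not use the equations. It belongs to the family of formulas in \cite{BSVY}, where Sobolev norms are recovered by a supremum over all thresholds. The content of Theorem~\ref{th-PV} is that, for solutions of \eqref{NS}, the single threshold $c\nu$ is enough. A similar threshold, applied to the supremum norms of the frequency blocks, defines the dissipation wavenumber of \cite{CS}. Scale invariant bounds on higher derivatives in terms of $\av{|\nabla u|^2}$ are proved in \cite{Va,VY} by a different method.
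\end{remark}

\subsection{The dissipation range in the multifractal model}

Consider a family of such solutions, with the same constants $A_k$, indexed by viscosities $\nu\to0$. The time $T$ may depend on $\nu$. Let $\zeta$ be the scaling function of the family. For $H>-1$, the Paladin--Vulpiani scale is
\[
\eta_H=\nu^{1/(1+H)}.
\]

\begin{theorem}[The laws of Frisch--Vergassola and Nelkin]\label{th-Nelkin}
The following holds as $\nu\to0$.
\begin{enumerate}
\item Let $p\ge2$, $-1<H\le\zeta'(p^+)$ and $2^{-j}\le\eta_H<2^{1-j}$. Then $\av{|U_j|^p}=O(\eta_H^{\gamma})$ for every $\gamma<pH+3-\sigma(H)$.
\item Let $p>2$ and $n=(p+\zeta(p))/2$. Then $\av{|\nabla u|^n}\le\nu^{n-p-o(1)}$.
\item Suppose in (2) that $h=\zeta'(p)$ exists and is less than $1$. Then
\[
\av{|\nabla u|^n}=\nu^{n-p+o(1)}\quad\Longleftrightarrow\quad S_p(\eta_h)=\eta_h^{\zeta(p)+o(1)}.
\]
\end{enumerate}
\end{theorem}

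The exponent in (1), with $p=2$, is the one predicted in \cite{FV}, and the exponent in (2) is the one predicted in \cite{Ne}. By (3), Nelkin's law is exact precisely when the inertial scaling of order $p$ still holds at the scale $\eta_h$. The case $p=3$ of (2) is close to the Onsager-type bounds of \cite{CET,DE}.

\begin{remark}
Suppose that $\nu\av{|\nabla u|^2}$ stays between two positive constants. If $\zeta(p)=p/3$ for all $p$, then by (2) the flatness $\av{|\nabla u|^4}/\av{|\nabla u|^2}^2$ grows more slowly than any power of $1/\nu$. Suppose instead that $\zeta(3)=1$ and $\zeta(2)>2/3$. Then (2), with $p=5/2$, gives some $n<2$ and $\delta>0$ with $\av{|\nabla u|^n}=O(\nu^{-n/2+\delta})$. By H\"older's inequality, the flatness then grows at least like a power of $1/\nu$.
\end{remark}

Finally, let $S_\parallel(\ell)$ be the mean of $\av{(\delta_{\ell\omega}u\cdot\omega)^3}$ over the unit vectors $\omega$.

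\begin{theorem}[The end of the inertial range]\label{th-45}
Suppose that $\zeta(3)=1$, and let $\nu\to0$.
\begin{enumerate}
\item If $H>\zeta'(3^-)$, then $\nu S_2(\ell)/\ell^2\to0$ uniformly for $\eta_H\le\ell\le1$.
\item If $-1<H<\zeta'(3^+)$, then $S_3(\ell)/\ell\to0$ and $\nu\av{|\nabla U_j|^2}\to0$ uniformly for $\ell,2^{-j}\le\eta_H$.
\item If moreover the kinetic energies are uniformly bounded and $T\to\infty$, then for $H>\zeta'(3^-)$,
\[
\lim_{\ell_0\to0}\ \limsup_{\nu\to0}\ \sup_{\eta_H\le\ell\le\ell_0}\Big|\frac{S_\parallel(\ell)}\ell+\frac45\,\nu\av{|\nabla u|^2}\Big|=0 .
\]
\end{enumerate}
\end{theorem}

Thus, if $\zeta'(3)$ exists and the dissipation does not tend to zero, it takes place at the scales $\nu^{1/(1+\zeta'(3))+o(1)}$. In the setting of (3), the four-fifths law holds above these scales and fails below them. For earlier derivations of this law see \cite{BCPW,No,Dr}. The direct estimate of the viscous term reaches only the scale $\nu^{1/(2-\zeta(2))}$ of \cite{DN}. That scale is larger by a power of $1/\nu$, unless $\zeta$ is affine on $[2,3]$.

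\subsection{Organization of the paper}
Section~\ref{sec-K62} studies the energy of an eddy and proves Theorem~\ref{th-K62}. Theorem~\ref{th-exponent} is proved in Section~\ref{sec-exponent}. Section~\ref{sec-cutoff}, which is independent of these two, contains the proofs of Theorems~\ref{th-cutoff} and~\ref{th-PV}. Theorems~\ref{th-Nelkin} and~\ref{th-45} are deduced in Section~\ref{sec-range}.

\section{The energy of an eddy and refined similarity}\label{sec-K62}

In this section $u$ is a dissipative solution and $\ell\in(0,1]$ is fixed. We write $v$, $\bar u$, $D^\alpha$ for $v_\ell$, $\bar u_\ell$, $D^\alpha_\ell$.

\subsection{The energy balance along a trajectory}

Set $e=v^2/2$ and $w(y)=u(t,x+y)-\bar u(t,x)$, and define
\[
G=\int_{\R^3}\Big(\nabla\varphi_\ell\cdot w\,\big(\tfrac12|w|^2+\delta_yP\big)+\tfrac\nu2\,\Delta\varphi_\ell\,|w|^2+\varphi_\ell\,w\cdot\delta_yf\Big)dy,\qquad Z=\frac{v^3}\ell+|G| .
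\]
For a function $g$ of $(t,x)$, let $g^\alpha(t)=g(t,X_t(\alpha))$. Since $X_t$ preserves volume, for $g\ge0$ one has
\begin{equation}\label{fubini}
\int_{\T^3}\int_0^Tg^\alpha\,dt\,d\alpha=T\av g,\qquad\int_{\T^3}\int g^\alpha\,dD^\alpha\,d\alpha=\int g\,dD_\ell .
\end{equation}

The first item below is the classical balance of subgrid energy \cite{Ge}; see also \cite{DDII}. The other two use the sign of $D$.

\begin{lemma}\label{lem-balance}
Let $\alpha\in\T^3$.
\begin{enumerate}
\item The function $e^\alpha$ is continuous, and $de^\alpha=G^\alpha dt-dD^\alpha$.
\item For all intervals $J=[t_1,t_2]\subset[0,T]$ and $I\subset[0,\infty)$,
\[
D^\alpha(J\cap\{e^\alpha\in I\})\le\min\big(|I|,e^\alpha(t_1)\big)+\int_J\one_{\{e^\alpha\in I\}}|G^\alpha|\,dt .
\]
\item For $0<r\le t\le T$, one has $\displaystyle\int_{t-r}^tZ^\alpha\ge\frac14\min\Big(v^\alpha(t)^2,\frac r\ell\,v^\alpha(t)^3\Big)$.
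\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuity follows from $u\in C([0,T];L^2)$. Let $\psi(t,y)=\varphi_\ell(y-X_t(\alpha))$ and $V=\bar u^\alpha=\int\psi u\,dy$, so that $\partial_t\psi=-V\cdot\nabla\psi$. Test the definition of $D$ and \eqref{NS} against $\psi$, and write $w=u-V$. As distributions in time,
\begin{align*}
\frac d{dt}\int\psi\,\tfrac12|u|^2&=\int\Big(\nabla\psi\cdot\big(\tfrac12|u|^2w+Pu\big)+\tfrac\nu2\Delta\psi\,|u|^2+\psi f\cdot u\Big)-D^\alpha,\\
V'&=\int\big((\nabla\psi\cdot w)u+P\nabla\psi+\nu\Delta\psi\,u+\psi f\big).
\end{align*}
The integrals on the right belong to $L^1(0,T)$. Now $e^\alpha=\int\psi\frac12|u|^2-\frac12|V|^2$, so we subtract $V\cdot V'$ from the first line. The result is $G^\alpha-D^\alpha$, because $\int\nabla\psi\cdot w$, $\int\Delta\psi$ and $\int\psi w$ vanish.

(2) The function $e^\alpha$ is continuous and of bounded variation. Hence, for $g\in C^1$,
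\[
g(e^\alpha(t_2))-g(e^\alpha(t_1))=\int_Jg'(e^\alpha)\,(G^\alpha dt-dD^\alpha).
\]
By bounded convergence this remains true with $g'=\one_I$ and $g(s)=|I\cap[0,s]|$. Since $0\le g(s)\le\min(|I|,s)$, the claim follows.

(3) If $e^\alpha\ge e^\alpha(t)/2$ on $[t-r,t]$, the term $v^3/\ell$ gives the bound. Otherwise $e^\alpha$ increases by at least $v^\alpha(t)^2/4$ on a subinterval. By (1), this increase is at most $\int_{t-r}^t|G^\alpha|$.
\end{proof}

\subsection{The flux is controlled by the energy of the eddy}

Introduce
\[
\rho=\Big(\int\varphi_\ell|w|^3dy\Big)^{1/3},\qquad B=\rho^2+\Big(\int\varphi_\ell|\delta_yP|^{3/2}dy\Big)^{2/3}.
\]
Since $|\nabla\varphi|+|\Delta\varphi|\le C\varphi$, one has
\begin{equation}\label{Gbound}
|G|\le C\Big(\frac{\rho B}\ell+\frac{\nu v^2}{\ell^2}+\ell\,v\sup|\nabla f|\Big).
\end{equation}

\begin{lemma}\label{lem-moments}
For $q\ge2$, $\av{v^q}\le CS_q(\ell)$. If $q\ge3$, $0<z<q/2$ and $S_q(r)\le Ar^z$ for all $r\le1$, then $\av{B^{q/2}}\le CA\ell^z$.
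\end{lemma}

\begin{proof}
One has $v^2\le\int\varphi_\ell|\delta_yu|^2$ and $\rho^3\le8\int\varphi_\ell|\delta_yu|^3$. The bounds for $v$ and $\rho$ follow from Minkowski's inequality and \eqref{doubling}, since $\int\varphi(y)|y|^3dy<\infty$.

For the pressure we recall the argument for its double regularity (compare \cite{CDF}). One has $\Delta_kP(x)=\int2^{3k}L^{lm}(2^ky)\,(u_lu_m)(x+y)\,dy$, with summation over repeated indices. Here $L$ is a Schwartz kernel of integral zero, whose symbol is a multiple of $\xi_l\xi_m$. As $\dv u=0$, the product $u_lu_m$ may be replaced by $\delta_yu_l\,\delta_yu_m$. So $\|\Delta_kP\|_{q/2}\le CA^{2/q}2^{-2kz/q}$. By \eqref{LP}, $\|\delta_yP\|_{q/2}\le CA^{2/q}|y|^{2z/q}$, and Minkowski's inequality concludes.
\end{proof}

The term $\rho B$ involves the pressure and a cubic mean, so it is not bounded pointwise by $v^3$. At the critical regularity, such a bound holds up to a small remainder.

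\begin{lemma}\label{lem-local}
Suppose that $|\nabla f|\le A$ and $S_3(r)\le Ar^z$ for $r\le1$, where $z\in[\frac12,1]$. For every $M\ge1$ there is a function $R\ge0$ such that
\[
|G|\le CM\frac{v^3}\ell+R,\qquad\av R\le C\Big(\ell^{z-1}M^{-1/48}+\ell+\frac{\nu S_2(\ell)}{\ell^2}\Big),
\]
where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Let $\lambda=M^{1/8}$, and let $\tilde u(t,x)$ be the mean of $u(t,\cdot)$ over $B(x,\ell/\lambda)$. If $|y|\le\lambda^{1/4}\ell$, then $\varphi_\ell\ge C^{-1}\ell^{-3}\lambda^{-2}$ on $B(y,\ell/\lambda)$. By the Cauchy--Schwarz inequality,
\[
|w(y)|\le C\lambda^{5/2}v+|u-\tilde u|(t,x+y).
\]
Hence $\rho\le C\lambda^{5/2}v+C\rho'$, where
\[
\rho'^3=\varphi_\ell*|u-\tilde u|^3+\int_{|y|>\lambda^{1/4}\ell}\varphi_\ell|w|^3dy .
\]
The first term has mean at most $A(\ell/\lambda)^z$. The second has mean at most $C\ell^z/\lambda$, because $\av{|w(y)|^3}\le C(\ell+|y|)^z$. So $\av{\rho'^3}\le C\ell^z\lambda^{-1/2}$. By Young's inequality,
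\[
\rho B\le C\lambda^8v^3+C\lambda^{-1/6}B^{3/2}+C\rho'B .
\]
By Lemma~\ref{lem-moments} and H\"older's inequality, the last two terms have mean at most $C\ell^z\lambda^{-1/6}$. We conclude with \eqref{Gbound}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-K62}}

Set $\beta=\ell+\nu S_2(\ell)/\ell^2$. Lemma~\ref{lem-local} applies with $z=1$. Taking $M=1$ gives $\av Z\le C(1+\beta)$. The set $\mathcal B$ is contained in the union of the three sets considered below.

\medskip\noindent\textbf{Step 1: weak eddies.}
Let $\mathcal B_1=\{v\le\sqrt\ell\}$. Apply Lemma~\ref{lem-balance}(2) with $J=[0,T]$ and $I=[0,\ell/2]$, and Lemma~\ref{lem-local} with $M=\ell^{-1/4}$. By \eqref{fubini},
\[
D_\ell(\mathcal B_1)/T\le C(\ell^{1/4}+\ell^{1/192}+\beta).
\]

\noindent\textbf{Step 2: too little dissipation.}
Let $\mathcal B_2=\{t\ge\sqrt\ell,\ v>\sqrt\ell,\ \ep_\ell\le\Lambda^{-1}v^3/\ell\}$. Fix $\alpha$, let $(t,X_t(\alpha))\in\mathcal B_2$, and put $J_t=(t-\tau,t+\tau)$. Since $\tau<t$, Lemma~\ref{lem-balance}(3) gives
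\[
D^\alpha(J_t)\le\frac2\Lambda\,v^\alpha(t)^2\le\frac8\Lambda\int_{J_t\cap(0,T)}Z^\alpha .
\]
Any compact set of such times is covered by finitely many $J_t$, and one can discard some of them so that no point lies in three. So the set of such times has $D^\alpha$-measure at most $16\Lambda^{-1}\int_0^TZ^\alpha$. Integrating in $\alpha$ gives $D_\ell(\mathcal B_2)/T\le C(1+\beta)/\Lambda$.

\medskip\noindent\textbf{Step 3: too much dissipation.}
Let $\mathcal B_3=\{v>0,\ \ep_\ell\ge\Lambda v^3/\ell\}$. Fix $\alpha$. For $i\in\Z$, set
\[
W_i=\{t:2^i\le v^\alpha(t)<2^{i+1}\},\qquad W_i'=\{t\in W_i:(t,X_t(\alpha))\in\mathcal B_3\}.
\]
Divide $\R$ into consecutive intervals of length $\ell2^{-i}$, and let $\mathcal Q_i$ be the set of those which meet $W_i'$. Each $\mathcal Q_i$ is finite, and it is empty for large $i$ because $v^\alpha$ is bounded.

Let $Q\in\mathcal Q_i$, and let $3Q$ be the concentric closed interval of triple length. It contains $[t-\tau,t+\tau]$ for some $t\in W_i'$, so
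\begin{equation}\label{heavy}
D^\alpha(3Q)\ge2\Lambda4^i .
\end{equation}
On the other hand, by Lemmas~\ref{lem-balance}(2) and~\ref{lem-local},
\begin{equation}\label{light}
D^\alpha(Q\cap W_i)\le CM4^i+\int_{Q\cap W_i}R^\alpha dt .
\end{equation}

Run through the elements of the $\mathcal Q_i$ by decreasing $i$. Select $Q$ whenever $3Q$ is disjoint from $3Q'$ for all previously selected $Q'$. Then for each $Q\in\mathcal Q_i$, the interval $3Q$ meets $3Q'$ for some selected $Q'\in\mathcal Q_{i'}$ with $i'\ge i$. Given $Q'$ and $i\le i'$, at most seven $Q\in\mathcal Q_i$ have this property. Summing a geometric series and using \eqref{heavy}, we get
\[
\sum_i4^i\,\#\mathcal Q_i\le C\sum_{i'}4^{i'}\,\#\{\text{selected }Q'\in\mathcal Q_{i'}\}\le\frac C\Lambda\,D^\alpha(\R).
\]
The $W_i$ are disjoint, so \eqref{light} yields
\[
D^\alpha\Big(\bigcup_iW_i'\Big)\le C\frac M\Lambda\,D^\alpha(\R)+\int_0^TR^\alpha dt .
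\]
Integrate in $\alpha$ and take $M=\Lambda^{1/2}$. This gives $D_\ell(\mathcal B_3)/T\le C(\bar\ep\Lambda^{-1/2}+\Lambda^{-1/96}+\beta)$, and the theorem follows. \qed

\section{Multifractal nature of the dissipation: proof of Theorem~\ref{th-exponent}}\label{sec-exponent}

We keep the notations of Section~\ref{sec-K62}. Constants may now depend on $u$ and on a fixed time $t_*\in(0,T)$, but not on $\ell$. Since $\zeta(3)=1$, Lemma~\ref{lem-local} applies with every $z\in[\frac12,1)$.

Apply Lemma~\ref{lem-balance}(2) on $[t_1,T]$, average over $t_1\in(0,t_*)$, and integrate in $\alpha$. For every interval $I$, this gives
\[
D_\ell(\{t>t_*,\ v_\ell\in I\})\le C\av e+C\av{\one_{\{v_\ell\in I\}}|G|}.
\]
Note that $\av e\le C\ell^{1/2}$. Given $\gamma>0$, use Lemma~\ref{lem-local} with $M=\ell^{-\gamma}$ and $z>1-\gamma/48$. We obtain $\gamma'>0$ such that, for all $\ell$ and $I$,
\begin{equation}\label{level}
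D_\ell(\{t>t_*,\ v_\ell\in I\})\le C\ell^{-1-\gamma}\av{v_\ell^3\,\one_{\{v_\ell\in I\}}}+C\ell^{\gamma'}.
\end{equation}

Also, $2v_\ell^2=\iint\varphi_\ell(y)\varphi_\ell(y')|u(x+y)-u(x+y')|^2dy\,dy'$. The form of $\varphi$ then shows that
\begin{equation}\label{harnack}
C^{-1}v_\ell(t,x)\le v_{\ell'}(t,x')\le Cv_\ell(t,x)\qquad\text{if }|x-x'|\le\ell\le\ell'\le2\ell .
\end{equation}

\subsection{The exponent at typical points: items (1) and (3)}

If $H>h_-$, let $I=[0,\ell^H]$. If $H<h_+$, let $I=[\ell^H,\infty)$. In both cases, take $q\ge2$ and $z$ as in \eqref{tangent} with $p=3$. By Lemma~\ref{lem-moments},
\[
\av{v_\ell^3\,\one_{\{v_\ell\in I\}}}\le\ell^{(3-q)H}\av{v_\ell^q}\le C\ell^{z+(3-q)H},
\]
and the last exponent exceeds $1$. Choosing $\gamma$ small in \eqref{level}, we find $\gamma''>0$ such that
\begin{equation}\label{tails}
D_\ell(\{t>t_*,\ v_\ell\in I\})\le C\ell^{\gamma''}.
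\end{equation}

Consider the first case. If $v_\ell(t,y)\le\ell^H/C$, then $v_\ell(t,\cdot)\in I$ on $B(y,\ell)$ by \eqref{harnack}. This ball carries a fixed part of the mass of $\varphi_\ell(\cdot-y)$. Therefore $D(\{t>t_*,\ v_\ell\le\ell^H/C\})\le C\ell^{\gamma''}$. The Borel--Cantelli lemma along $\ell=2^{-j}$, together with \eqref{harnack}, shows that $\overline h\le H$ at $D$-almost every point with $t>t_*$. The second case gives $\underline h\ge H$ in the same way. Letting $H\to h_\pm$ and $t_*\to0$ proves (1).

For (3), recall that $3-\sigma(h)=1-3h$. The upper bound follows from Chebyshev's inequality and $\av{v_\ell^3}\le\ell^{1-o(1)}$. For the lower bound, choose $t_*$ with $D(\{t>t_*\})>0$, and let $I=[\ell^{h+\delta},\ell^{h-\delta}]$. By \eqref{tails}, the left-hand side of \eqref{level} tends to $D(\{t>t_*\})$. Taking $\gamma=\delta/2$, we see that $\ell^{3h-1-7\delta/2}\av{\one_{\{v_\ell\in I\}}}$ is bounded below for small $\ell$.

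\begin{remark}
The singularity of $D$ survives slightly below the critical regularity. Replace the assumption $\zeta(3)=1$ by $0\le48(1-\zeta(3))<\gamma<\zeta(2)-2/3$. Then \eqref{level} holds for this $\gamma$, and it gives \eqref{tails} for $I=[0,\ell^{1/3}]$. So $\liminf_\ell\ell^{-1/3}v_\ell>0$ at $D$-almost every point. By Fatou's lemma, such points form a Lebesgue null set.
\end{remark}

\subsection{The upper bound for the dimension: item (2)}

Let $H'>H$ and $\mathcal F_\ell=\{t\ge\ell,\ v_\ell\ge\ell^{H'}\}$, with $\ell<1/2$. Let $(t,x)\in\mathcal F_\ell$ and $x'\in B(x,\ell)$. By \eqref{harnack} and Lemma~\ref{lem-balance}(3) with $r=\ell$, the integral of $Z$ over the times $[t-\ell,t]$, along the trajectory through $(t,x')$, is at least $C^{-1}\ell^{3H'}$. Since $u$ is bounded, these arcs stay in a space-time ball of radius $C\ell$ centered at $(t,x)$. Since the flow preserves volume, the integral of $Z$ over this ball is at least $C^{-1}\ell^{3+3H'}$.

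On the other hand, $\av Z\le\ell^{-o(1)}$ by Lemmas~\ref{lem-moments} and~\ref{lem-local}. Taking a maximal disjoint family of such balls, we cover $\mathcal F_\ell$ by $\ell^{-3-3H'-o(1)}$ balls of radius $2C\ell$. Each point with $t>0$ and $\underline h\le H$ belongs to infinitely many $\mathcal F_{2^{-j}}$. So $\dim\{\underline h\le H\}\le3+3H'$, and we let $H'\downarrow H$.

The last assertion of (2) follows from (1) and from $h_-\le\zeta(3)-\zeta(2)$.

\subsection{The moments of the local dissipation: item (4)}

By \eqref{Gbound}, $Z\le CB^{3/2}/\ell$. Hence
\begin{equation}\label{Zm}
\av{Z^m}\le\ell^{\zeta(3m)-m-o(1)}
\end{equation}
by Lemma~\ref{lem-moments}, which applies because $1\le\zeta(3m)\le m$.

Fix $\alpha$ and $t>t_*$ with $v^\alpha(t)>0$, and extend $Z^\alpha$ by zero outside $(0,T)$. Suppose first that $t\ge2\tau$. Then either $e^\alpha(t-\tau)\le e^\alpha(t)$, or $e^\alpha(t-\tau)\le2\int_{t-2\tau}^{t-\tau}Z^\alpha$ by Lemma~\ref{lem-balance}(3). By Lemma~\ref{lem-balance}(1),
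\[
D^\alpha([t-\tau,t+\tau])\le e^\alpha(t)+2\int_{t-2\tau}^{t+\tau}Z^\alpha .
\]
So $\ep_\ell(t,X_t(\alpha))\le Z^\alpha(t)+C\mathcal MZ^\alpha(t)$, where $\mathcal M$ is the maximal operator in time.

If $t<2\tau$, then $\ep_\ell(t,X_t(\alpha))\le D^\alpha(\R)/t_*\le C+C\int_0^TZ^\alpha$, because $e^\alpha(0)$ is bounded.

The maximal inequality in $L^m(\R)$, \eqref{fubini} and \eqref{Zm} now give (4). \qed

\section{The viscous cut-off for Leray solutions}\label{sec-cutoff}

\subsection{A truncated estimate for transport-diffusion equations}

The following lemma is a variant of the $L^p$ estimates based on nonlinear Bernstein inequalities, which go back to \cite{Da}. The truncation allows the large part of the source to be measured in $L^1$.

\begin{lemma}\label{lem-linear}
Let $1<p<2$, $k\ge0$ and $\theta>0$. Let $g(t,\cdot)$ be a real trigonometric polynomial, with Lipschitz coefficients in $t$ and frequencies $2^k\le|\xi|\le2^{k+2}$. Suppose that $|\partial_tg+u\cdot\nabla g-\nu\Delta g|\le F_1+F_2$, where $F_1,F_2\ge0$. Then, with $C=C(p)$,
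\[
\|g\|_p^p\le C\Big(\frac{\|F_1\|_p^p}{(\nu4^k)^p}+\frac{\theta^{p-1}\av{F_2}+\|g(0)\|_{L^p}^p}{\nu4^k}+\av{|g|^p\one_{\{|g|>\theta\}}}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tilde g$ be the truncation of $g$ at $\pm\theta$, and $\Gamma=\operatorname{sgn}(g)|\tilde g|^{p/2}$. Let $\Theta\in C^2(\R)$ be even, with $\Theta(0)=0$ and $0\le\Theta''(s)\le(p-1)|s|^{p-2}\one_{\{|s|<\theta\}}$. Multiply $\partial_tg+u\cdot\nabla g-\nu\Delta g$ by $\Theta'(g)$ and integrate. The transport term vanishes, and $T\ge1$, so
\[
\nu\av{\Theta''(g)|\nabla g|^2}\le Y:=\|g\|_p^{p-1}\|F_1\|_p+\theta^{p-1}\av{F_2}+\|g(0)\|_{L^p}^p .
\]
Thus the increment by $y$ of the function $\int_0^g\sqrt{\Theta''}$ has norm at most $|y|\sqrt{Y/\nu}$ in $L^2$. Letting $\Theta''$ increase to its upper bound, we get $\|\delta_y\Gamma\|_2\le C|y|\sqrt{Y/\nu}$. Moreover,
\[
|\delta_y\tilde g|\le C|\delta_y\Gamma|\,\big(|g|+|g(\cdot+y)|\big)^{1-p/2}.
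\]
By H\"older's inequality,
\[
\|\delta_yg\|_p\le C|y|\sqrt{Y/\nu}\;\|g\|_p^{1-p/2}+2\|g-\tilde g\|_p .
\]

Let $\psi$ be a Schwartz probability density whose Fourier transform is supported in the open unit ball. The spectral assumption gives $g=-\int2^{3k}\psi(2^ky)\,\delta_yg\,dy$. Therefore
\[
\|g\|_p\le C\sqrt{Y/(\nu4^k)}\;\|g\|_p^{1-p/2}+2\|g-\tilde g\|_p,
\]
and so $\|g\|_p^p\le CY/(\nu4^k)+C\|g-\tilde g\|_p^p$. Since $\|g\|_p$ is finite, Young's inequality absorbs the factor $\|g\|_p^{p-1}$ in $Y$.
\end{proof}

\subsection{Large values}

Given $c$ and $N$, set
\[
\Sigma_{j,q}=\sum_{i=0}^j2^{-N(j-i)}S_q^c(2^{-i}),\qquad\Sigma_j=\Sigma_{j,2}.
\]
Let $\Pi$ be the Leray projector. The operator $\Delta_k\Pi\dv$ acts on a matrix field $F$ by $\int2^{4k}K(2^ky)F(x+y)\,dy$, where $K$ is a tensor-valued Schwartz function of integral zero. Let $d\mu_k=2^{3k}|K(2^ky)|\,dy$.

\begin{lemma}\label{lem-large}
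There is an absolute constant $C_0$ such that the following holds for $q\ge1$, $k\ge j\ge0$ and $s=C_0c\nu2^j$. If $Y$ is one of $U_j$, $U_{j-3}$, $\Delta_ku$ and $2^{-j}\nabla(u-U_j)$, then
\[
\av{|Y|^q\one_{\{|Y|>s/2\}}}+\int\av{|\delta_yu|^q\one_{\{|\delta_yu|>s\}}}\,d\mu_k(y)\le C(q,N)\,\Sigma_{j,q}.
\]
\end{lemma}

\begin{proof}
Let $\Omega_y=(|\delta_yu|-2c\nu2^j)_+$. Let $0\le i\le j$, $|y|\le2^{-i}$ and $y'\in B(y/2,2^{-i-1})$. Then
\[
\Omega_y(x)\le\big(|\delta_{y'}u(x)|-c\nu2^i\big)_++\big(|\delta_{y-y'}u(x+y')|-c\nu2^i\big)_+ .
\]
Averaging in $y'$ gives $\av{\Omega_y^q}\le CS_q^c(2^{-i})$. Every $y$ is congruent modulo $\Z^3$ to a vector of norm at most $1$. Hence, for all $y\in\R^3$,
\begin{equation}\label{Omega}
\av{\Omega_y^q}\le C(1+2^j|y|)^N\,\Sigma_{j,q}.
\end{equation}

Each $Y$ in the list satisfies $|Y|\le\int|\delta_yu|\,d\mu(y)$. Here $\mu$ has as density the modulus of a fixed Schwartz function, rescaled to a length at most $2^{3-j}$. The masses of these measures and of the $\mu_k$ are bounded by an absolute constant $C_1\ge1$, and the integrals of $(1+2^j|y|)^N$ against them are bounded by $C(N)$. Take $C_0=8C_1$. If $|Y|>s/2$, then $|Y|\le2\int\Omega_y\,d\mu$. If $|\delta_yu|>s$, then $|\delta_yu|\le2\Omega_y$. We conclude by Jensen's inequality and \eqref{Omega}.
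\end{proof}

From now on $C_0c\le1$, so that $s\le\nu2^j$.

\subsection{Proof of Theorem~\ref{th-cutoff}}

Decreasing $c$ only weakens \eqref{cutoff}. In Steps 1 to 3 we assume that $1<p<2$, and we prove that for $c$ small,
\begin{equation}\label{core}
\|U_j\|_p\le Cr_j,\qquad\text{where }r_j=(\nu2^j)^{1-2/p}\,\Sigma_j^{1/p}+2^{-Nj}.
\end{equation}

\noindent\textbf{Step 1: the equation of a block.}
We use the commutator identity of \cite{CET} in the following form. For a divergence free field $a$, expanding the product gives
\[
\mathcal N_k(a):=\int2^{4k}K(2^ky)\,\delta_ya\otimes\delta_ya\,dy=\Delta_k\Pi\dv(a\otimes a)-a\cdot\nabla\Delta_ka .
\]
Indeed, one cross term is $-a\cdot\nabla\Delta_ka$, the other contains $\dv a$, and $\int K=0$. Hence
\[
(\partial_t+u\cdot\nabla-\nu\Delta)\Delta_ku=-\mathcal N_k(u)+\Delta_kf .
\]

Let $k\ge j\ge0$ and $W=U_{j-3}$. The frequencies of $u-W$ are at most $2^{j-2}$, so $\mathcal N_k(u-W)=0$. Subtracting this from $\mathcal N_k(u)$, we get
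\[
|\mathcal N_k(u)|\le C2^k\int\big(|\delta_yu|+|\delta_yW|\big)|\delta_yW|\,d\mu_k(y).
\]
Split the integral according to whether both increments are at most $s$. The source term is then bounded by $F_1+F_2$, where
\begin{align*}
F_1&=C2^ks\int|\delta_yW|\,d\mu_k+|\Delta_kf|,\\
F_2&=C2^k\int\big(|\delta_yu|^2\one_{\{|\delta_yu|>s\}}+|\delta_yW|^2\one_{\{|\delta_yW|>s\}}\big)\,d\mu_k .
\end{align*}

\noindent\textbf{Step 2: the estimate of a block.}
Since $|\delta_yW|\le2\max(|W|,|W(\cdot+y)|)$, Lemma~\ref{lem-large} gives $\av{F_2}\le C2^k\Sigma_j$. With $\theta=\nu2^k\ge s$, it also gives
\begin{equation}\label{top}
\av{|\Delta_ku|^p\one_{\{|\Delta_ku|>\theta\}}}\le C\theta^{p-2}\Sigma_j .
\end{equation}
The Fourier coefficients of $u$ are Lipschitz in time, since $u\in L^\infty_tL^2_x$. So Lemma~\ref{lem-linear} applies to each component of $\Delta_ku$, and yields
\begin{equation}\label{block}
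\|\Delta_ku\|_p\le C(p)\,c\,2^{j-k}\|W\|_p+C(\nu2^k)^{1-2/p}\Sigma_j^{1/p}+d_k .
\end{equation}
The term $d_k$ comes from $f$ and $u(0)$. By \eqref{data}, $d_k\le C\nu^{-1}2^{-(2N+1)k}$. But \eqref{top} alone shows that \eqref{block} also holds with $d_k=\nu2^k$. The smaller of two numbers is at most their geometric mean. So \eqref{block} holds with $d_k=C2^{-Nk}$, uniformly in $\nu$.

\medskip\noindent\textbf{Step 3: iteration.}
Since $p<2$, \eqref{block} can be summed over $k\ge j$:
\[
\|U_j\|_p\le C_2\,c\,\|U_{j-3}\|_p+Cr_j\qquad(j\ge0),
\]
where $C_2$ depends only on $p$. For $j\le2$, Lemma~\ref{lem-large} gives $\|U_j\|_p\le\nu2^j+Cr_j\le Cr_j$. For $j\ge3$, one has $\Sigma_{j-3}\le8^N\Sigma_j$, hence $r_{j-3}\le8^{N+1}r_j$. If $C_2c\,8^{N+1}\le1/2$, then \eqref{core} follows by induction.

\medskip\noindent\textbf{Step 4: general exponents.}
For $q\ge2$, one has $S_2^c(2^{-i})\le(c\nu2^i)^{2-q}S_q^c(2^{-i})$. Use this in \eqref{core}, with $N$ replaced by $N+q$. Since $\nu\le1$, we obtain \eqref{cutoff} for $1<p<2$.

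If $2\le p\le q$, set $\theta=\nu2^j$ and write
\[
|U_j|^p\le\theta^{p-3/2}|U_j|^{3/2}+\theta^{p-q}|U_j|^q\one_{\{|U_j|>\theta\}}.
\]
The case $p=3/2$ and Lemma~\ref{lem-large} give \eqref{cutoff}.

Finally, $S_q^c(2^{-i})\le C2^{q(j-i)}S_q(2^{-j})$ by \eqref{doubling}. So \eqref{cutoff} with $N>q$ implies \eqref{reverse}. \qed

\subsection{Proof of Theorem~\ref{th-PV}}

Set $\mathcal E(s)=\int_0^\infty(\nu/\ell^2)^n\,\PP(\Rey_\ell>s)\,d\ell/\ell$.

\medskip\noindent\textbf{Step 1: the right-hand inequality.}
Write $y=\ell\omega$ with $\omega\in B(0,1)$. Let $\mathcal M_\omega$ be the one-dimensional maximal function of $|\nabla u|$ in the direction of $\omega$. Then $\Rey_\ell\le\ell^2\mathcal M_\omega/\nu$ almost everywhere. Integrating first in $\ell$, we get $\mathcal E(c)\le Cc^{-n}\EE\mathcal M_\omega^n\le C\av{|\nabla u|^n}$.

\medskip\noindent\textbf{Step 2: the decay of $\mathcal E$.}
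We may assume that $\mathcal E(c)<\infty$. Cut an increment into $m$ equal steps. This shows that $\Rey_\ell\le m\sum_{i=1}^m\varrho_i$, where each $\varrho_i$ has the law of $\Rey_{\ell/m}$.

If $\Rey_\ell>m^2c$, then some $\varrho_i$ exceeds $c$. So $\mathcal E(m^2c)\le m^{1-2n}\mathcal E(c)$. As $\mathcal E$ is non-increasing and $n>3/2$, it follows that $\int_c^\infty\mathcal E(s)\,ds\le C\mathcal E(c)$.

If $\Rey_\ell>2m^2c$, then $\frac1m\sum_i(\varrho_i-c)_+>c$. By Markov's inequality,
\[
\mathcal E(2m^2c)\le\frac{m^{-2n}}c\int_c^\infty\mathcal E(s)\,ds\le Cm^{-2n}\mathcal E(c).
\]
Thus $\mathcal E(s)\le Cs^{-n}\mathcal E(c)$ for $s\ge c$. Since $n>2$,
\begin{equation}\label{second}
\int_0^\infty\Big(\frac\nu{\ell^2}\Big)^n\EE\big[\Rey_\ell^2\one_{\{\Rey_\ell>c\}}\big]\frac{d\ell}\ell=c^2\mathcal E(c)+2\int_c^\infty s\,\mathcal E(s)\,ds\le C\mathcal E(c).
\end{equation}

\noindent\textbf{Step 3: the left-hand inequality.}
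Use Theorem~\ref{th-cutoff} with $p=q=2$ and $N=2n$. For $j\ge0$, write $\nabla u=\nabla(u-U_j)+\nabla U_j$. Apply Lemma~\ref{lem-large} to the first term and Chebyshev's inequality to the second:
\[
\av{\one_{\{|\nabla u|>2\nu4^j\}}}\le C\,\frac{4^j\Sigma_j+\|\nabla U_j\|_2^2}{(\nu4^j)^2}\le\frac C{(\nu4^j)^2}\sum_{k\ge j}4^k(\Sigma_k+2^{-Nk}).
\]
Multiply by $(\nu4^j)^n$ and sum over $j$. Since $n>2$ and $N>2n-2$,
\[
\av{|\nabla u|^n}\le C+C\sum_{k\ge0}(\nu4^k)^{n-2}4^k\Sigma_k\le C+C\sum_{i\ge0}(\nu4^i)^{n-2}4^iS_2^c(2^{-i}).
\]
For $2^{-i}\le\ell\le2^{1-i}$, one has $S_2^c(2^{-i})\le8S_2^c(\ell)=8(\nu/\ell)^2\,\EE[\Rey_\ell^2\one_{\{\Rey_\ell>c\}}]$. So the last sum is at most a constant times the left-hand side of \eqref{second}. \qed

\section{Proofs of Theorems~\ref{th-Nelkin} and~\ref{th-45}}\label{sec-range}

Let $1<r\le q$, $q\ge2$ and $z<\zeta(q)$. By \eqref{reverse}, uniformly over the family,
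\begin{equation}\label{envelope}
\|U_k\|_r^r+\|\Delta_ku\|_r^r\le C\nu^{r-q}\,2^{-k(q-r+z)}\qquad(k\ge-1).
\end{equation}
For $k=-1$ this follows from $\|U_{-1}\|_r^r\le CS_r(1)\le C$.

\subsection{Proof of Theorem~\ref{th-Nelkin}}

(1) Since $\nu=\eta_H^{1+H}$, \eqref{envelope} gives $\av{|U_j|^p}\le C\eta_H^{pH+z-qH}$ for all $q\ge p$ and $z<\zeta(q)$. As $H\le\zeta'(p^+)$, the supremum of $\zeta(q)-qH$ over $q\ge p$ equals $3-\sigma(H)$.

\medskip
(2) One has $1<n\le p$. Let $b_k=2^k\|\Delta_ku\|_n$, so that $\|\nabla u\|_n\le C\sum_kb_k$. By \eqref{envelope},
\begin{equation}\label{bk}
b_k^n\le C\nu^{n-q}\,2^{-k(q+z-2n)}.
\end{equation}
For any $q>p$, one can choose $z<\zeta(q)$ with $q+z>2n$. So $\av{|\nabla u|^n}\le C\nu^{n-q}$, and we let $q\downarrow p$.

\medskip
(3) Since $h<1$, one has $\zeta(p)<p$, hence $n<p$. The upper bounds in both statements always hold, so only the lower bounds matter. Write $\eta=\eta_h$.

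Suppose that $S_p(\eta)=\eta^{\zeta(p)+o(1)}$. Let $H<h$, and take $q>p$ and $z$ as in \eqref{tangent}. Splitting the increments at the level $\eta^H$ gives
\[
S_p(\eta)\le\eta^{(p-n)H}S_n(\eta)+\eta^{(p-q)H}S_q(\eta).
\]
The last term is $o(S_p(\eta))$ by \eqref{tangent}. Since $\zeta(p)-n=n-p$, we get
\[
\av{|\nabla u|^n}\ge\eta^{-n}S_n(\eta)\ge\eta^{(n-p)(1+H)+o(1)}.
\]
Letting $H\uparrow h$ gives $\av{|\nabla u|^n}\ge\nu^{n-p+o(1)}$.

Conversely, suppose that $\av{|\nabla u|^n}=\nu^{n-p+o(1)}$. Let $-1<H_1<h<H_2$. For $H\in\{H_1,H_2\}$, take $q\ge\max(n,2)$ and $z$ as in \eqref{tangent}. At $2^{-k}=\eta_H$, the right-hand side of \eqref{bk} equals
\[
C\nu^{n-p}\,\eta_H^{\,z+(p-q)H-\zeta(p)},
\]
which is smaller than $\nu^{n-p}$ by a positive power of $\nu$. As a function of $k$, this right-hand side decreases geometrically if $H=H_1$, and increases geometrically if $H=H_2$. So the indices with $2^{-k}\notin[\eta_{H_1},\eta_{H_2}]$ contribute negligibly to $\sum_kb_k$.

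There remain $O(\log1/\nu)$ indices, and one of them satisfies $b_k^n\ge\nu^{n-p+o(1)}$. By \eqref{reverse} with the exponents $n$ and $p$,
\[
b_k^n\le C\nu^{n-p}\,2^{k\zeta(p)}\big(2^{-Nk}+S_p(2^{-k})\big).
\]
Taking $N>p$, we get $S_p(2^{-k})\ge2^{-k\zeta(p)}\nu^{o(1)}$. By \eqref{doubling},
\[
S_p(\eta)\ge(\eta_{H_1}/\eta_{H_2})^{2p}\,\eta^{\zeta(p)+o(1)}.
\]
It remains to let $H_1$ and $H_2$ tend to $h$. \qed

\subsection{Proof of Theorem~\ref{th-45}}

Take $q$ close to $3$ and $z>0$ as in \eqref{tangent} with $p=3$. Set $\Phi(\ell)=\nu^{3-q}\ell^{q+z-4}$. Then
\[
\Phi(\eta_H)=\eta_H^{\,z+(3-q)H-1}\longrightarrow0 .
\]

(1) Here $2<q<3$ and $z<1$, so $\Phi$ is decreasing and $0<q-2+z<2$. By \eqref{envelope} with $r=2$ and \eqref{LP}, $\nu S_2(\ell)/\ell^2\le C\Phi(\ell)$.

\medskip
(2) Here $q>3$ and $q+z>4$, so $\Phi$ is increasing. By \eqref{envelope} with $r=3$ and \eqref{LP}, $S_3(\ell)/\ell\le C\Phi(\ell)$. By \eqref{envelope} with $r=2$, $\nu\|\nabla U_j\|_2^2\le C\Phi(2^{-j})$. Note also that $S_3(\ell)/\ell\to0$ as $\ell\to0$ for each fixed $\nu$.

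\medskip
(3) We follow the method of matrix kernels, see \cite{No}. Let $b$ be a smooth non-increasing function on $[0,\infty)$, constant near $0$ and supported in $[0,\ell]$. Set
\[
a(r)=\int_r^\infty2sb(s)\,ds,\qquad\mathcal K(y)=a(|y|)\,\mathrm{Id}+b(|y|)\,y\otimes y .
\]
Convolution by $\mathcal K$ acts as a real scalar multiplier on divergence free fields. Testing \eqref{NS} against $\mathcal K*u$ gives
\begin{equation}\label{KH}
\frac14\int\partial_m\mathcal K_{ik}(y)\av{\delta_yu_i\,\delta_yu_k\,\delta_yu_m}\,dy=\av{f\cdot\mathcal K*u}-\nu\av{\nabla u:\nabla(\mathcal K*u)}-\frac1{2T}\Big[\int u\cdot\mathcal K*u\Big]_0^T .
\end{equation}
To identify the left-hand side, expand the increments. By incompressibility and the symmetries of $\mathcal K$, it equals $\int\partial_m\mathcal K_{ik}(y)\av{u_iu_mu_k(\cdot+y)}\,dy=-\av{u\otimes u:\nabla(\mathcal K*u)}$.

Since $a'=-2rb$, for every vector $d$ one has $\partial_m\mathcal K_{ik}\,d_id_kd_m=b'(|y|)\,|y|^2\,(d\cdot y/|y|)^3$. Let $b$ increase to $\frac5{4\pi\ell^5}\one_{[0,\ell)}$. As $S_\parallel$ is continuous, the left-hand side of \eqref{KH} tends to $-\frac54S_\parallel(\ell)/\ell$. The limit kernel $\mathcal K_\ell$ is supported in $B(0,\ell)$ and has integral $\mathrm{Id}$. Its $L^1$ norm is at most $C$, and its total variation is at most $C/\ell$. By \eqref{doubling},
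\[
\|\mathcal K_\ell*u-u\|_2+\ell\,\|\nabla(\mathcal K_\ell*u)\|_2\le CS_2(\ell)^{1/2}.
\]

Let $\ell\to0$ in \eqref{KH}, with $\nu$ fixed. By the last remark in (2), this gives $\nu\av{|\nabla u|^2}=\av{f\cdot u}+O(1/T)$. In particular $\nu\av{|\nabla u|^2}$ is bounded over the family. Returning to \eqref{KH} for a given $\ell$, we obtain
\[
\Big|\frac54\frac{S_\parallel(\ell)}\ell+\nu\av{|\nabla u|^2}\Big|\le C\Big(S_2(\ell)^{1/2}+\Big(\frac{\nu S_2(\ell)}{\ell^2}\Big)^{1/2}+\frac1T\Big).
\]
Since $\zeta(2)\ge2/3$, the conclusion follows from (1). \qed

\begin{thebibliography}{99}

\bibitem{BS} J. Barral and S. Seuret, Besov spaces in multifractal environment and the Frisch--Parisi conjecture, arXiv:2007.00971. Published as: The Frisch--Parisi conjecture I and II, \emph{J. Math. Pures Appl.} 175 (2023).

\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier--Stokes equations, \emph{Comm. Math. Phys.} 367 (2019).

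\bibitem{BBCLT} R. Benzi, L. Biferale, E. Calzavarini, D. Lohse and F. Toschi, Velocity gradients statistics along particle trajectories in turbulent flows: the refined similarity hypothesis in the Lagrangian frame, arXiv:0806.4762.

\bibitem{BM} L. A. Bianchi and F. Morandin, Structure function and fractal dissipation for an intermittent inviscid dyadic model, \emph{Comm. Math. Phys.} 356 (2017).

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of functionals representing Sobolev norms, \emph{Anal. PDE} 17 (2024).

\bibitem{CS} A. Cheskidov and R. Shvydkoy, A unified approach to regularity problems for the 3D Navier--Stokes and Euler equations: the use of Kolmogorov's dissipation range, \emph{J. Math. Fluid Mech.} 16 (2014).

\bibitem{CDF} M. Colombo, L. De Rosa and L. Forcella, Regularity results for rough solutions of the incompressible Euler equations via interpolation methods, \emph{Nonlinearity} 33 (2020).

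\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{Da} R. Danchin, Poches de tourbillon visqueuses, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, Intermittency and dissipation regularity in turbulence, arXiv:2502.10032.

\bibitem{DI} L. De Rosa and P. Isett, Intermittency and lower dimensional dissipation in incompressible fluids, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{Dr} T. D. Drivas, Mathematical theorems on turbulence, arXiv:2601.09619.

\bibitem{DE} T. D. Drivas and G. L. Eyink, An Onsager singularity theorem for Leray solutions of incompressible Navier--Stokes, \emph{Nonlinearity} 32 (2019).

\bibitem{DN} T. D. Drivas and H. Q. Nguyen, Remarks on the emergence of weak Euler solutions in the vanishing viscosity limit, \emph{J. Nonlinear Sci.} 29 (2019).

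\bibitem{DG} B. Dubrulle and J. D. Gibbon, A correspondence between the multifractal model of turbulence and the Navier--Stokes equations, \emph{Phil. Trans. R. Soc. A} 380 (2022).

\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000).

\bibitem{Ey} G. L. Eyink, Local energy flux and the refined similarity hypothesis, \emph{J. Stat. Phys.} 78 (1995).

\bibitem{FP} U. Frisch and G. Parisi, On the singularity structure of fully developed turbulence, in \emph{Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics}, North-Holland, 1985.

\bibitem{FV} U. Frisch and M. Vergassola, A prediction of the multifractal model: the intermediate dissipation range, \emph{Europhys. Lett.} 14 (1991).

\bibitem{Ge} M. Germano, Turbulence: the filtering approach, \emph{J. Fluid Mech.} 238 (1992).

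\bibitem{GV} J. D. Gibbon and D. Vincenzi, Is it true that no mathematical relation exists between the Navier--Stokes equations and the multifractal model?, arXiv:2603.19125.

\bibitem{Is} P. Isett, On the endpoint regularity in Onsager's conjecture, \emph{Anal. PDE} 17 (2024).

\bibitem{Ja} S. Jaffard, On the Frisch--Parisi conjecture, \emph{J. Math. Pures Appl.} 79 (2000).

\bibitem{K62} A. N. Kolmogorov, A refinement of previous hypotheses concerning the local structure of turbulence in a viscous incompressible fluid at high Reynolds number, \emph{J. Fluid Mech.} 13 (1962).

\bibitem{MS} C. Meneveau and K. R. Sreenivasan, The multifractal nature of turbulent energy dissipation, \emph{J. Fluid Mech.} 224 (1991).

\bibitem{Ne} M. Nelkin, Multifractal scaling of velocity derivatives in turbulence, \emph{Phys. Rev. A} 42 (1990).

\bibitem{Ng} S.-M. Ngai, A dimension result arising from the $L^q$-spectrum of a measure, \emph{Proc. Amer. Math. Soc.} 125 (1997).

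\bibitem{No} M. Novack, Scaling laws and exact results in turbulence, \emph{Nonlinearity} 37 (2024).

\bibitem{PV} G. Paladin and A. Vulpiani, Degrees of freedom of turbulence, \emph{Phys. Rev. A} 35 (1987).

\bibitem{Va} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, \emph{Ann. Inst. H. Poincar\'e C} 27 (2010).

\bibitem{VY} A. Vasseur and J. Yang, Second derivatives estimate of suitable solutions to the 3D Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 241 (2021).

\bibitem{YYZM} H. Yao, P. K. Yeung, T. A. Zaki and C. Meneveau, Forward and inverse energy cascade and fluctuation relation in fluid turbulence adhere to Kolmogorov's refined similarity hypothesis, arXiv:2307.06546.

\end{thebibliography}

\end{document}
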